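# A short proof that varentropy decreases under the polar transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arıkan proved that the polar transform does not increase the total varentropy of two independent bits with side information, and that it preserves the total only if one input has zero varentropy. We give a one-page proof, including the equality case. The change in varentropy is twice the covariance of two information densities. Their means are nonnegative, and concavity of the logarithm shows that the mean of their product is nonpositive. The proof also gives a lower bound on the decrease, and it establishes a second-moment inequality that Goela and Raginsky observed numerically.

## 1. Introduction

A *binary data element* (BDE) is a pair $(X,Y)$, where $X\in\{0,1\}$ has any distribution and $Y$ is arbitrary side information. Write
$$h(X|Y)=-\ln P_{X|Y}(X|Y).$$
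The *varentropy* of the BDE is $\operatorname{Var}h(X|Y)$. It is finite because $x\ln^2x$ is bounded on $(0,1]$. The base of the logarithm does not affect the theorem below.

Let $(X_1,Y_1)$ and $(X_2,Y_2)$ be independent BDEs, not necessarily identically distributed. Put $U=X_1\oplus X_2$ and $Y=(Y_1,Y_2)$. The *polar transform* produces the BDEs $(U,Y)$ and $(X_2,(U,Y))$. Set
$$h_1=h(X_1|Y_1),\quad h_2=h(X_2|Y_2),\quad h_-=h(U|Y),\quad h_+=h(X_2|U,Y),$$
and let $V_1,V_2,V_-,V_+$ be their variances.

**Theorem.** *The decrease $\Delta=V_1+V_2-V_--V_+$ satisfies*
$$\Delta\ \ge\ 2\,I(U;X_1|Y)\,I(U;X_2|Y)\ \ge\ 0. \tag{1}$$
*Moreover, $\Delta=0$ if and only if $V_1=0$ or $V_2=0$.*

Since $h_-+h_+=h_1+h_2$ and $h_1,h_2$ are independent, we have $\Delta=2\operatorname{Cov}(h_-,h_+)$. So the theorem can also be read as a statement about this covariance.

### Previous work

The inequality $\Delta\ge0$ with its equality condition is the main theorem of Arıkan [1, Theorems 1 and 1′]. His is the only proof of the full statement that I know. It splits $\operatorname{Cov}(h_-,h_+)$ into two terms by conditioning on $Y$, and then has three parts.

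- The first term is computed explicitly, and its sign and zeros are determined.
- The second term is handled by two monotonicity lemmas, a further covariance decomposition, and two applications of Chebyshev's correlation inequality.
- The equality case uses a classification of BDEs and a separate computation for erasure-type inputs.

Alsan and Telatar [2] proved that Gallager's function satisfies $E_0(\rho,W^-)+E_0(\rho,W^+)\ge2E_0(\rho,W)$ for $\rho\ge0$. Expanding to second order at $\rho=0$ gives $\Delta\ge0$ for two copies of a discrete channel with uniform input, but not the equality condition. Their proof also combines a pointwise inequality, monotonicity lemmas and a correlation inequality.

Goela and Raginsky [3] reduce inequalities for a class of channel functionals to the case of two binary symmetric channels. For such pairs they observed numerically that the total second moment of the information density decreases under the transform. They noted that an analytic proof requires further analysis.

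### What is new

The proof below consists of one algebraic identity and one short lemma about two independent bits. It uses no covariance decomposition, monotonicity lemma or correlation inequality, and the equality case follows directly from (1). The only outside facts used are concavity of the logarithm and its consequence, Gibbs' inequality: relative entropy is nonnegative, and it vanishes only for equal distributions.

To my knowledge, the product bound in (1) and the proof of the second-moment inequality are also new. Section 2 is the entire proof of the theorem. Section 3 contains only consequences.

## 2. Proof of the theorem

Write $\bar x=1-x$. Consider the conditional probabilities of the values that actually occur:
$$p=P_{X_1|Y_1}(X_1|Y_1),\qquad q=P_{X_2|Y_2}(X_2|Y_2),\qquad r=P_{U|Y}(U|Y).$$
These random variables are almost surely positive, and $p,q$ are independent. Flipping $X_1$ replaces $(p,r)$ by $(\bar p,\bar r)$, and flipping $X_2$ replaces $(q,r)$ by $(\bar q,\bar r)$.

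Given $Y$, the two bits are independent. The pairs with parity $U$ are $(X_1,X_2)$ and $(\bar X_1,\bar X_2)$. Hence
$$r=pq+\bar p\bar q,$$
and the pair that occurs has probability $pq/r$ given $(U,Y)$.

### Step 1: the decrease as a covariance

Define the information densities
$$A=\ln\frac pr=\ln\frac{P(X_2|U,Y)}{P(X_2|Y)},\qquad B=\ln\frac qr=\ln\frac{P(X_1|U,Y)}{P(X_1|Y)}.$$
Their conditional means given $(U,Y)$ are relative entropies, so
$$\mathbb E[A\mid U,Y]\ge0,\qquad \mathbb E[B\mid U,Y]\ge0. \tag{2}$$
Their means are $\mathbb EA=I(U;X_2|Y)$ and $\mathbb EB=I(U;X_1|Y)$.

We have $h_1=h_--A$, $\;h_2=h_--B$ and $h_+=h_--A-B$. Expanding the four variances gives
$$\Delta=-2\operatorname{Cov}(A,B)=2\,\mathbb EA\,\mathbb EB-2\,\mathbb E[AB]. \tag{3}$$
Thus (1) follows from the next lemma.

### Step 2: the product has nonpositive mean

**Lemma.** $\mathbb E[AB\mid Y]\le0$.

*Proof.* Fix the value of $Y$. All expectations in this proof are conditional on it. If $X_1$ is deterministic, then $r=q$ and $B=0$. If $X_2$ is deterministic, then $A=0$. So assume $0<p,q<1$.

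By concavity of the logarithm,
$$D:=\ln(qp+\bar q\bar p)-q\ln p-\bar q\ln\bar p\ \ge\ 0.$$
Flipping both bits leaves $D$ unchanged, so $D$ is a function of $U$. By (2),
$$\mathbb E[DB]=\mathbb E\big[D\,\mathbb E[B\mid U]\big]\ge0.$$
Since $A+D=\bar q\ln(p/\bar p)$, it follows that
$$\mathbb E[AB]\ \le\ \mathbb E[(A+D)B]=\sum_{x_1,x_2}pq\bar q\,\ln\frac p{\bar p}\,\ln\frac qr .$$
The products $q\bar q$ and $r\bar r$ do not depend on $(x_1,x_2)$. Summing over $x_2$ turns $\ln(q/r)$ into $\ln(q\bar q/r\bar r)$. Summing over $x_1$ then turns $p\ln(p/\bar p)$ into $(p-\bar p)\ln(p/\bar p)$. Therefore
$$\mathbb E[AB]\ \le\ q\bar q\cdot\Big((p-\bar p)\ln\frac p{\bar p}\Big)\cdot\ln\frac{q\bar q}{r\bar r}. \tag{4}$$
The first two factors are nonnegative. The third is nonpositive, because $r=pq+\bar p\bar q$ lies between $q$ and $\bar q$, so that $r\bar r\ge q\bar q$. ∎

### Step 3: the equality case

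Write $\equiv$ for almost sure equality. If $\Delta=0$, then (1) gives $\mathbb EA=0$ or $\mathbb EB=0$. By the equality case of Gibbs' inequality, $A\equiv0$ or $B\equiv0$. Conversely, either of these gives $\Delta=0$ by (3).

Now $p-r=(2p-1)(1-q)$, and $p,q$ are independent. So $A\equiv0$ if and only if $p\equiv\frac12$ or $q\equiv1$. Likewise, $B\equiv0$ if and only if $q\equiv\frac12$ or $p\equiv1$. Thus $\Delta=0$ exactly when one of $p,q$ is almost surely the constant $\frac12$ or the constant $1$.

Finally, $V_1=0$ means that $p\equiv c$ for some constant $c$. In that case, for almost every $y$, the nonzero numbers among $P_{X_1|Y_1}(0|y)$ and $P_{X_1|Y_1}(1|y)$ all equal $c$ and sum to $1$. Hence $c\in\{\frac12,1\}$. The same holds for $V_2$ and $q$. So $\Delta=0$ if and only if $V_1=0$ or $V_2=0$. ∎

## 3. Consequences

### 3.1 Second moments and tightness

Following [1], call a BDE $(X,Y)$ *erasing* if $P_{X|Y}(0|Y)\in\{0,\frac12,1\}$ almost surely.

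**Corollary 1.** *For every real $c$,*
$$\mathbb E(h_--c)^2+\mathbb E(h_+-c)^2\ \le\ \mathbb E(h_1-c)^2+\mathbb E(h_2-c)^2 .$$
*Equality holds here, and in the first inequality of (1), if and only if at least one input is erasing.*

*Proof.* By the relations preceding (3), the left side minus the right side is $2\,\mathbb E[AB]$, which is nonpositive by the lemma. Both equalities are therefore equivalent to $\mathbb E[AB]=0$.

Fix $Y$. If either bit is deterministic or uniform, then $A=0$ or $B=0$. Otherwise all three factors in (4) are nonzero, so $\mathbb E[AB\mid Y]<0$. Since $Y_1$ and $Y_2$ are independent, this second case has probability zero exactly when one input is erasing. ∎

For channels with uniform inputs, the information density is $\ln2-h$. So $c=\ln2$ gives the inequality observed in [3], for every pair of binary-input channels.

### 3.2 Transforms of higher order

Arıkan derives two further results from his main theorem [1, Theorems 2 and 3]. The first is an induction, which we repeat. For the second he uses weak convergence and compactness, which (1) lets us avoid.

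Let $N=2^n$ and $G_N=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)^{\otimes n}$. Given independent BDEs $(X_i,Y_i)$, $1\le i\le N$, put $\mathbf U=\mathbf XG_N$ over $\mathbb F_2$. The outputs of the transform of order $N$ are the BDEs $(U_i,(U_1,\dots,U_{i-1},\mathbf Y))$.

**Corollary 2** (Arıkan). *The total varentropy of the outputs is at most that of the inputs. If the inputs are independent copies of a fixed BDE, the average output varentropy $v_n$ tends to $0$.*

*Proof.* Split $\mathbf X$ into halves $\mathbf X',\mathbf X''$. Then
$$\mathbf U=\big((\mathbf X'\oplus\mathbf X'')G_{N/2},\ \mathbf X''G_{N/2}\big).$$
As $G_{N/2}$ is invertible, knowing the first half of $\mathbf U$ is the same as knowing $\mathbf X'\oplus\mathbf X''$. So the transform first applies the basic transform to each pair of inputs $(i,i+N/2)$. It then applies one transform of order $N/2$ to the independent "$-$" outputs and another to the independent "$+$" outputs. The first claim follows by induction.

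For the second claim, apply the basic transform to two independent copies of a BDE with varentropy $V$. Put $J=\mathbb EA=\mathbb EB$ and $a=\mathbb E(2p-1)^2\in[0,1]$. Summing over $x_2$ gives $\mathbb E\bar q^{\,2}=\mathbb E[q\bar q]=(1-a)/4$.

Pinsker's inequality says that the relative entropy between Bernoulli laws with parameters $s,t$ is at least $2(s-t)^2$. Applied to $P_{U|X_2,Y}$ and $P_{U|Y}$, it gives
$$J\ \ge\ 2\,\mathbb E(p-r)^2=2a\,\mathbb E\bar q^{\,2}=\tfrac12a(1-a).$$

We next bound $V$ in terms of $a$. For $x>0$ we have $\sqrt x\,|\ln x|\le|1-x|$, which is $|z|\le|\sinh z|$ with $x=e^{2z}$. On $(0,1]$ we also have $\sqrt x\,|\ln x|^3\le(6/e)^3<11$. Multiplying these two bounds shows that $x\ln^2x\le\sqrt{11\,x\bar x}$ on $(0,1]$. Summing over the two values of the bit, we obtain
$$V\le\mathbb E\ln^2(2p)\le a,\qquad V\le\mathbb E\ln^2p\le2\,\mathbb E\sqrt{11\,p\bar p}\le\sqrt{11(1-a)}.$$
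Hence $V^2=(1-a)V^2+aV^2\le12a(1-a)\le24J$. By (1),
$$\tfrac12(V_-+V_+)\le V-J^2\le V-V^4/576.$$

By the recursion above, the outputs at level $n+1$ arise by applying the basic transform to two independent copies of each output at level $n$. Averaging and using convexity of $x^4$ gives
$$0\le v_{n+1}\le v_n-v_n^4/576.$$
So $v_n$ decreases to a limit, and that limit is $0$. ∎
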